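# Critical Velocities for Pattern Formation in Langmuir-Blodgett Transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transfer velocities at which homogeneous coating breaks down in the reduced Cahn-Hilliard model of Langmuir-Blodgett transfer. When the meniscus lies at a large distance $\ell$ from the bath boundary, the behaviour is governed by the Péclet number $P=v\ell$ and by two thresholds $P_1$ and $P_2$, which we give in closed form. We prove that the condensed phase is transferred stably up to $P_1$ and the expanded phase beyond $P_2$. If substrate-mediated condensation exceeds a critical strength, then $P_1<P_2$. In the resulting window no solution in one or two dimensions keeps its phase boundaries confined to the meniscus while depositing a single phase. For a thermodynamically stable bath, all planar steady states in the window are unstable and generic planar solutions do not converge.

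## 1. Introduction

A substrate that is withdrawn through a floating surfactant monolayer may receive a uniform coating or a pattern. In the second case, the interaction with the substrate converts part of the liquid expanded (LE) layer into the liquid condensed (LC) phase [1], and regular stripes can result [2]. Whether the aim is to produce such patterns or to avoid them, one needs to know at which velocities they occur.

Wilczek et al. [3] reviewed models of this process in gradient dynamics form. Their simulations show homogeneous LC transfer at low velocities, patterns at intermediate velocities and homogeneous LE transfer at high velocities. They attribute the patterns to phase separation, because the reduced one-field model of Köpf et al. [4] reproduces this sequence. The bifurcations of that model have been mapped numerically in one and two dimensions [4–7]. In this literature the onset of patterning is interpreted as depinning [5], and its upper limit is estimated by a marginal stability argument [4].

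Rigorous results cover less. Bonacini, Davoli and Morandotti [8] established well-posedness in one dimension and a global attractor for small velocities. They conjectured that the model has three velocity regimes. Morandotti, Rybka and Wheeler [9] recently proved convergence to a steady state for small velocities and all but countably many domain lengths. For related triggered Cahn-Hilliard equations, Goh and Scheel [10] and Goh and Hosek [11] obtained small-amplitude patterns near a Hopf point under spectral hypotheses. None of these works locates both ends of the patterning regime or treats all solutions inside it.

Here we prove a quantitative version of the three-regime conjecture for a meniscus far from the bath boundary. We obtain both critical velocities, the density of the homogeneous deposits, and a criterion for the intermediate regime to exist. The statements about this regime hold throughout it and do not rest on a bifurcation analysis.

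Section 2.1 introduces the model and a general energy estimate, and section 2.2 states the results. Section 2.3 analyses the meniscus region. Sections 2.4, 2.5 and 2.6 treat stable homogeneous transfer, the instability of steady transfer and time-dependent transfer, respectively. Section 3 discusses what remains open.

## 2. Mathematical Modelling

### 2.1 General Form

The reduced model [3,4] for the surfactant density $c$ and the chemical potential $w$ reads

$$\partial_t c+v\,\partial_x c=\Delta w,\qquad w=-\Delta c+f'(c)-h(x-\ell),\tag{2.1}$$

with

$$f(c)=\tfrac14(c^2-1)^2,\qquad h(z)=\tfrac{\mu}{2}\left[1+\tanh(z/l_s)\right].$$

The tilt $h$, written $-\mu\zeta$ in [3], describes substrate-mediated condensation beyond the meniscus at $x=\ell$. The domain is $0<x<L=\Lambda\ell$ with $\Lambda>1$, and it is periodic in $y$ with period $\Lambda_y\ell$. Solutions independent of $y$ are called *planar*. We impose

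$$c=c_0,\ \ \partial_x^2c=0\quad\text{at }x=0,\qquad \partial_xc=\partial_xw=0\quad\text{at }x=L.\tag{2.2}$$

At the inlet we therefore have $w=w_0:=p_0-h(-\ell)$, where $p_0=f'(c_0)$.

The inlet condition is that of [4–7], whereas [8,9] normalise the inlet potential to zero. The outflow condition is that of [8,9], and it agrees with [7] up to an exponentially small term. References [4–6] prescribe $\partial_x^2c=0$ in place of $\partial_xw=0$.

Let $H^1_D$ consist of the $H^1$ functions that vanish at the inlet, and let $H^{-1}$ be its dual. Let $B=-\Delta$, with a Dirichlet condition at the inlet and a Neumann condition at the outlet. Then $u=c-c_0$ solves

$$\partial_tu+B^2u=-B\left[f'(c)-h-w_0\right]-v\,\partial_xu.\tag{2.3}$$

This semilinear parabolic equation in $H^{-1}$ generates a smooth local semiflow [12]. The phase space is $H^1_D$ in the planar case and $D(B)$ in two dimensions.

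We fix $\mu,l_s,c_0,\Lambda,\Lambda_y$ and take $\ell$ large, with $P=v\ell$ in a compact subset of $(0,\infty)$. Constants $C$ do not depend on $\ell$. We write $z=x-\ell$ and use the outer variables $(X,Y)=(x,y)/\ell$ and $\tau=t/\ell^2$. With $\varepsilon=1/\ell$, Eq. (2.1) becomes

$$c_\tau+Pc_X=\Delta w,\qquad w=-\varepsilon^2\Delta c+f'(c)-h.\tag{2.4}$$

**Lemma 1.** *In the outer variables, every solution satisfies, for all $\tau\ge1$,*

$$\int\left(\varepsilon^2|\nabla c|^2+c^4\right)+\int_\tau^{\tau+1}\Big(\|\nabla w\|_{L^2}^2+\sup_X\|c\|_{L^2_Y}^6\Big)\,d\tau'\le C,\tag{2.5}$$

*with $C$ independent of the initial data. In particular, planar steady states are uniformly bounded.*

*Proof.* Put $D=1+\|\nabla w\|_{L^2}$. The inlet condition gives $\sup_X\|w\|_{L^2_Y}\le CD$. The function $N(X)=\int c^2\,dY$ obeys

$$\tfrac12\varepsilon^2N''\ge\int c\,\big(f'(c)-h-w\big)\,dY.$$

Since $N'(\Lambda)=0$, its maximum lies either at $X=0$ or at a point where $N''\le0$. In the second case $N^2/\Lambda_y\le N+CDN^{1/2}$ at that point. In both cases $\sup_X\|c\|_{L^2_Y}\le CD^{1/3}$.

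Multiplying the definition of $w$ by $c-c_0$ now gives $\int(\varepsilon^2|\nabla c|^2+c^4)\le CD^{4/3}$. The same upper bound holds for the free energy

$$\mathcal F=\int\left[\tfrac12\varepsilon^2|\nabla c|^2+f(c)-(h+w_0)c\right].$$

Integration by parts yields

$$\frac{d\mathcal F}{d\tau}=-\|\nabla w\|_{L^2}^2+P\int\big(c-c|_{X=\Lambda}\big)w_X\le C-\tfrac12D^2\le C-C^{-1}\max(\mathcal F,0)^{3/2}.$$

The superlinear damping bounds $\mathcal F$ for $\tau\ge1$, whatever its initial value. Integrating the first inequality in time gives the rest of (2.5). ∎

The proof also bounds the $H^1$ norm for $\tau\le1$, so solutions are global. In two dimensions this uses Agmon's inequality, which then gives $\|f'(c)\|_{H^1}\le C_\ell(1+\|c\|_{H^2})$.

### 2.2 Critical Velocities

The spinodal interval is $|c|<s:=1/\sqrt3$, and we put $p_s=f'(-s)=2/(3\sqrt3)$. The increasing branches of the inverse of $f'$ are the LE branch $g_-(p)\le-s$, defined for $p\le p_s$, and the LC branch $g_+(p)\ge s$, defined for $p\ge-p_s$. We assume throughout that

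$$c_0<-s,\qquad p_0+\mu>p_s.$$

The bath is thus in the LE phase, and the tilt is strong enough to destabilise it. The bath is thermodynamically stable if $c_0<-1$ and metastable if $c_0>-1$.

A planar steady state satisfies

$$w(x)=w_0+v\int_0^x(c-m)\,dx',\qquad m=c(L).\tag{2.6}$$

For a homogeneous deposit of density $m$ one expects $c\approx g_-(w)$ before the meniscus and $w\approx f'(m)-\mu$ beyond it. Separating variables in (2.6) then suggests the relation $P=\Pi(m)$, where

$$\Pi(m)=\int_{f'(m)-\mu}^{p_0}\frac{dp}{m-g_-(p)}=f''(m)\ln\frac{m-a}{m-c_0}+\frac32\left[(m+a)^2-(m+c_0)^2\right]\tag{2.7}$$

and $a=g_-(f'(m)-\mu)$. The second expression follows from the substitution $p=f'(u)$.

The integral shows that $\Pi$ decreases strictly on $(c_0,-s]$, starting from $+\infty$. It also decreases strictly on $[1,g_+(p_0+\mu)]$, ending at zero. The critical Péclet numbers are

$$P_1=\Pi(1)=2\ln\frac{1-a_1}{1-c_0}+\frac32\left[(1+a_1)^2-(1+c_0)^2\right],\tag{2.8}$$

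$$P_2=\Pi(-s)=\frac32\left[(a_2-s)^2-(c_0-s)^2\right],\tag{2.9}$$

where $a_1=g_-(-\mu)$ and $a_2=g_-(p_s-\mu)$. They do not depend on $l_s$, $\Lambda$ or $\Lambda_y$. We also set $P_0=\Pi\big(g_+(\mu+\min(p_0,0))\big)<P_1$, which is zero for $c_0\le-1$.

The following theorems hold uniformly for $P$ in compact subsets of the stated ranges.

**Theorem 1 (homogeneous transfer).** *Let $P>P_2$ or $P_0<P<P_1$. Let $m$ solve $\Pi(m)=P$, with $c_0<m<-s$ in the first case and $m>1$ in the second. For large $\ell$ there is a planar steady state that is exponentially stable against two-dimensional perturbations. For every $\delta>0$, it satisfies $c\le c_0+o(1)$ for $x\le(1-\delta)\ell$ and $c=m+o(1)$ for $x\ge(1+\delta)\ell$.*

**Theorem 2 (loss of steady transfer).** *Let $P_1<P<P_2$. There are $\gamma,\delta>0$ such that the following holds for large $\ell$.*

*(a) Every planar steady state with $c\le0$ on $[0,(1-\delta)\ell]$ has an eigenvalue $\lambda$ of the planar linearisation of (2.1) with $\operatorname{Re}\lambda\ge\gamma$.*

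*(b) If $c_0<-1$, every planar steady state has such an eigenvalue. The planar initial data whose solutions converge as $t\to\infty$ then form a meagre subset of $c_0+H^1_D$.*

**Theorem 3 (no single-phase coating).** *Let $P_1<P<P_2$ and $\kappa>0$. There are $\delta,T>0$ such that, for large $\ell$, every solution of the two-dimensional problem has the following property. Each time interval of length $T\ell^2$ contains a time at which $|c|<s+\kappa$ at some point with $|x-\ell|\ge\delta\ell$.*

Theorem 3 requires no genericity, and it includes metastable baths. It says that phase boundaries, or material at or inside the spinodal, keep appearing away from the meniscus. Theorem 1 shows that both ends of the window in Theorems 2 and 3 are sharp.

**When the window exists.** For each $c_0$ there is a unique $\mu_c>p_s-p_0$ such that $P_1<P_2$ exactly when $\mu>\mu_c$. Indeed, $P_2\to0$ while $P_1$ stays positive as $\mu\downarrow p_s-p_0$. Moreover, since $a_1<a_2$,

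$$\partial_\mu(P_2-P_1)=\frac1{-s-a_2}-\frac1{1-a_1}\ge\frac{1+s}{(1-a_1)^2}.$$

The right-hand side is positive, and it is not integrable at infinity because $|a_1|\sim\mu^{1/3}$. For $\mu<\mu_c$, Theorem 1 instead gives bistability of LC and LE transfer for $\max(P_0,P_2)<P<P_1$.

For the stable bath $c_0=-1.1$ with $\mu=1$, the formulas give $P_1\approx0.35$ and $P_2\approx0.66$. For the parameters of [5], namely $c_0=-0.9$, $\mu=0.5$ and $\ell=10$, they give the velocities $P_1/\ell\approx0.033$ and $P_2/\ell\approx0.071$. Reference [5] reports folds up to $v\approx0.025$ and stable LE transfer for $v\gtrsim0.06$. This comparison is only indicative, since $\ell=10$ is not large.

We also have $\partial_{p_0}P_2=(-s-c_0)^{-1}>(1-c_0)^{-1}=\partial_{p_0}P_1>0$. The window therefore widens and moves to higher velocities as $c_0$ increases, as found numerically in [6].

In the proofs we consider sequences $\ell\to\infty$ along which $v\ell$ converges, and we denote the limit again by $P$. We suppress the sequence index and pass to subsequences as needed.

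### 2.3 Meniscus Profiles

Near the meniscus, $w$ is almost equal to a constant $\omega$. The corresponding profile equation is

$$-q''+f'(q)=\omega+h(z),\qquad z\in\mathbb R.\tag{2.10}$$

**Lemma 2.** *If $\omega+\mu<p_s$, Eq. (2.10) has a nondecreasing solution $q_-$ from $g_-(\omega)$ to $g_-(\omega+\mu)$. If $-\mu<\omega<0$, it has a nondecreasing solution $q_+$ from $g_-(\omega)$ to $g_+(\omega+\mu)$.*

*Proof.* For large $\Gamma$, the map $q\mapsto(\Gamma-\partial_z^2)^{-1}[\Gamma q-f'(q)+\omega+h]$ preserves order on a given bounded range. It also preserves monotonicity in $z$. Iterating it from a nondecreasing subsolution that lies below a supersolution therefore produces a nondecreasing solution between the two. For $q_-$ we use the constants $g_-(\omega)$ and $g_-(\omega+\mu)$.

For $q_+$, choose $\omega<p_2<0<p_1<\omega+\mu$, and define $z_2<z_1$ by $\omega+h(z_i)=p_i$. The subsolution equals $g_-(\omega)$ for $z\le z_1$ and then increases to $g_+(p_1)$ along a solution of $q''=f'(q)-p_1$. This orbit exists because $g_+(p_1)$ is the strict global minimiser of $f(q)-p_1q$.

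Likewise, the supersolution increases from $g_-(p_2)$ along a solution of $q''=f'(q)-p_2$. It reaches $g_+(\omega+\mu)$ at $z_2$ and is constant afterwards. The corner of the subsolution is convex, that of the supersolution is concave, and the two functions are ordered.

In each case the limits at $-\infty$ and $+\infty$ solve $f'(q)=\omega$ and $f'(q)=\omega+\mu$, respectively. The bounds single out the stated roots. ∎

Next we show that the meniscus cannot hold an LE-LC front when $\omega<-\mu$, even if the front is curved or time-dependent. Define

$$\Omega_\pm(p)=p\,g_\pm(p)-f(g_\pm(p)).$$

Since $\Omega_\pm'=g_\pm$ and $\Omega_\pm(0)=0$, we have $\Omega_+<\Omega_-$ on $[-p_s,0)$.

**Lemma 3.** *Consider a sequence of solutions that obey the bounds (2.5) on $0<\tau<1$, and suppose that $w\to W(X)$ in $L^1$, with $W\in H^1$. Suppose also that, on compact subsets of a punctured neighbourhood of $X=1$, we have $\varepsilon\nabla c\to0$ in $L^2$ and*

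$$c\to g_-(W)\ \text{ for }X<1,\qquad c\to g_+(W+\mu)\ \text{ for }X>1,\qquad\text{in }L^4.$$

*Then $\omega:=W(1)\ge-\mu$.*

*Proof.* Assume $\omega+\mu<0$, and let $\langle\cdot\rangle$ denote the average over $Y$ and $\tau$. The definition of $w$ implies the force balance

$$\frac{d}{dX}\Big\langle\tfrac12\varepsilon^2(c_X^2-c_Y^2)-f(c)+(w+h)c\Big\rangle=\langle w_Xc\rangle+h_X\langle c\rangle.$$

We integrate across $X=1$ and average the endpoints over distances between $\delta$ and $2\delta$ from it. By (2.5), the term $\langle w_Xc\rangle$ contributes at most $C\delta^{1/4}$, and $\langle c\rangle$ is bounded. The average on the left converges weakly to $\Omega_-(W)$ upstream and to $\Omega_+(W+\mu)$ downstream. Letting $\ell\to\infty$ and then $\delta\to0$ gives

$$\int h'(z)\langle c\rangle\,dz\to\Omega_+(\omega+\mu)-\Omega_-(\omega).\tag{2.11}$$

The same balance for the profile $q_-$ of Lemma 2 gives

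$$\int h'q_-\,dz=\Omega_-(\omega+\mu)-\Omega_-(\omega).\tag{2.12}$$

To compare the two, put $r=\max(q_-(z)-c,0)$ and $M(z)=\langle r^2\rangle$. Where $r>0$ we have $c<q_-<-1$, and hence $f'(q_-)-f'(c)\ge2r$. Subtracting the equations for $q_-$ and $c$ yields

$$\tfrac12M_{zz}\ge2M-\langle r|w-\omega|\rangle$$

in the sense of distributions.

The last term tends to zero locally uniformly in $z$. To see this, use the compactness inequality

$$\sup_X\|w-W\|_{L^2_Y}\le\eta\|w-W\|_{H^1}+C_\eta\|w-W\|_{L^1},\qquad\eta>0.$$

Its left side tends to zero in $L^1_\tau$ and is bounded in $L^2_\tau$, so it tends to zero in $L^{6/5}_\tau$. On the other hand, $\sup_X\|r\|_{L^2_Y}$ is bounded in $L^6_\tau$.

Every weak-* limit of $M$ is thus bounded and nonnegative and satisfies $M_{zz}\ge4M$ on $\mathbb R$. It must vanish. Consequently $\liminf\int h'\langle c\rangle\ge\int h'q_-$. With (2.11) and (2.12) this gives $\Omega_+(\omega+\mu)\ge\Omega_-(\omega+\mu)$, a contradiction. ∎

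### 2.4 Homogeneous Transfer

We now prove Theorem 1.

**Approximate state.** Put $\omega=f'(m)-\mu$ and $a=g_-(\omega)$. On $[0,1]$ let $U$ solve

$$f''(U)U'=P(U-m),\qquad U(0)=c_0.$$

Since $P=\Pi(m)$, this solution decreases to $a$ at $X=1$. On $(1,\Lambda]$ set $U=m$. The function $W$ that equals $f'(U)$ on $[0,1]$ and $\omega$ afterwards is continuous and satisfies $W'=P(U-m)$.

Take $q=q_-$ in the LE case and $q=q_+$ in the LC case. In the latter, $P_0<P<P_1$ means $-\mu<\omega<\min(p_0,0)$, so Lemma 2 applies. Let $\chi(z)$ be a smooth cutoff equal to one for $z\le-1$ and to zero for $z\ge0$, and define

$$\tilde c(x)=q(z)+\chi(z)\left[U(x/\ell)-a\right].$$

A correction of size $o(1)$ in $C^2$ ensures $\tilde c(0)=c_0$ and $\tilde c'(L)=0$.

The pair $(\tilde c,W(x/\ell))$ satisfies the definition of $w$ and Eq. (2.6) up to errors that tend to zero uniformly. For the definition of $w$, this follows from (2.10) where $z$ is bounded, and from the limits of $q$ and $h$ where $|z|$ is large. For (2.6) it follows by dominated convergence.

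**A bound for the second variation.** Differentiating (2.10) gives $(-\partial_z^2+f''(q))q'=h'>0$. Since $f''(q)$ has positive limits at $\pm\infty$, there are $\nu,\alpha>0$ with

$$f''(q)+\nu h'\ge3\alpha\quad\text{on }\mathbb R,\qquad 3\alpha<\inf f''(U).$$

Let $\xi\ge0$ be a compactly supported cutoff equal to one on $[-1,1]$. For large $z_0$, the function $\theta=1+\nu\,\xi(z/z_0)\,q'(z)\ge1$ satisfies $(-\partial_z^2+f''(q))\theta\ge2\alpha$, because the cutoff errors are $O(1/z_0)$.

Now let $c$ be any sequence with $\|c-\tilde c\|_\infty\to0$, and put $A=-\partial_x^2+f''(c)$. If $z_0$ is fixed large enough, then $A\theta\ge\alpha$ on $[0,L]$ for large $\ell$. Evaluating at an extremum of $u/\theta$ gives

$$\|u\|_\infty\le C\|(A+k^2)u\|_\infty\tag{2.13}$$

for all real $k$ and all $u$ with $u(0)=u'(L)=0$. In particular, $A$ is positive.

Put $b(X)=1/f''(U(X))$. We need the following consequence of (2.13). If $k\to0$ and $(A+k^2)u$ converges uniformly to a continuous function $\Psi(X)$, then

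$$u(\ell X)\to b(X)\Psi(X)\quad\text{boundedly, for }X\in(0,\Lambda]\setminus\{1\}.\tag{2.14}$$

Indeed, translates of $u$ converge to a bounded solution of $-u''+u/b(X)=\Psi(X)$ on the line, or on a half-line with a Neumann condition. The only such solution is the constant.

**The limiting spectral problem.** Let $\operatorname{Re}\sigma\ge0$ and $K\in\mathbb R$. Suppose that $\Psi\in H^1_D(0,\Lambda)$ satisfies

$$\int\left[\Psi'\phi'+(\sigma b+K^2)\Psi\phi\right]=P\int\left[b\Psi-b(\Lambda)\Psi(\Lambda)\right]\phi'\tag{2.15}$$

for all $\phi\in H^1_D$. We claim that $\Psi=0$. Write $\Psi=e^\beta Z$ with $\beta'=Pb$, and take $\phi=\bar Z$. This gives

$$\int e^\beta\left[|Z'|^2+(\sigma b+K^2)|Z|^2\right]+Pb(\Lambda)e^{\beta(\Lambda)}|Z(\Lambda)|^2=0,$$

and the real part forces $Z=0$.

**Existence.** The linearisation of the steady equations at the approximate state is

$$(u,\psi)\mapsto\Big(Au-\psi,\ \ \psi-v\int_0^x\big(u-u(L)\big)\Big).$$

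It acts from $\{u\in C^2:u(0)=u'(L)=0\}\times C^0$ to $C^0\times C^0$ and is Fredholm of index zero.

It also has a uniformly bounded inverse. Otherwise there would be pairs with $\|u\|_\infty+\|\psi\|_\infty=1$ whose images tend to zero. The integral term is uniformly Lipschitz in $X$, so $\psi$ would converge uniformly to some $\Psi$. By (2.14), $\Psi$ would solve (2.15) with $\sigma=K=0$ and hence vanish. Then (2.13) would give $u\to0$, a contradiction.

The second derivatives of the steady equations are bounded uniformly in $\ell$. The contraction principle therefore yields an exact steady state with $\|c-\tilde c\|_\infty\to0$.

**Stability.** A perturbation $u(x)e^{\lambda t+iky}$ has chemical potential $\psi=(A+k^2)u$. With $\sigma=\ell^2\lambda$ and $K=\ell k$, it satisfies

$$\int\left[\sigma u\phi+\psi_X\phi_X+K^2\psi\phi\right]dX=P\int\left[u-u|_{X=\Lambda}\right]\phi_X\,dX\tag{2.16}$$

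for all $\phi\in H^1_D$. Suppose that $\operatorname{Re}\lambda\ge0$ along a sequence, and normalise $\|\psi\|_\infty=1$.

Take $\phi=\bar\psi$ in (2.16). The integral $\int u\bar\psi$ is real and positive because $A>0$. Together with (2.13), this gives

$$\|\psi_X\|_{L^2}^2+K^2\|\psi\|_{L^2}^2\le C\|\psi_X\|_{L^2}.$$

Hence $\psi$ converges uniformly to some $\Psi\neq0$, and $K$ is bounded. By (2.14), $\int u\bar\psi\to\int b|\Psi|^2>0$, so the same identity bounds $\sigma$. Passing to the limit in (2.16) gives (2.15), which is impossible for $\Psi\ne0$.

All eigenvalues therefore have negative real part. The linearisation is sectorial with compact resolvent, so the principle of linearised stability [12] completes the proof. ∎

### 2.5 Instability of Steady Transfer

Without advection, a negative direction of the second variation of $\mathcal F$ implies instability. With advection this can fail, because a growing perturbation may be carried out of the domain. The next lemma restores the implication in our limit. Its proof adapts an idea from Kahan's theorem [13], by which a non-Hermitian perturbation moves the eigenvalues of a Hermitian matrix by at most its norm times a logarithm of the dimension.

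In this section, norms refer to the original variable $x$. The $H^{-1}$ norm is $\|u\|_{-1}=\|\int_x^Lu\|_{L^2}$.

**Lemma 4.** *Consider a sequence of planar steady states whose planar eigenvalues all satisfy $\operatorname{Re}\lambda\le o(1)$. Then, uniformly in $u\in H^1_D$,*

$$\int_0^L\left(|u'|^2+f''(c)|u|^2\right)dx\ge-o(1)\|u\|_{-1}^2.\tag{2.17}$$

*Proof.* The linearisation is $\mathcal L=-BA-v\partial_x$. The operator $S=1+BA$ is self-adjoint in $H^{-1}$, and its quadratic form is $\|u\|_{-1}^2$ plus the left side of (2.17).

From $f''\ge-1$ and $\|u\|_{L^2}^2\le\|u'\|_{L^2}\|u\|_{-1}$ we obtain $S\ge\frac12(1+B^2)$. The eigenvalues of $B$ are $\pi^2(j-\frac12)^2/L^2$ with $j\ge1$. Hence $R_0=S^{-1}$ is positive and satisfies

$$\operatorname{tr}R_0\le CL,\qquad\|R_0u\|_{H^1}\le C\|u\|_{-1}.$$

Moreover, $\|u'\|_{-1}=\|u-u(L)\|_{L^2}\le C\sqrt L\,\|u\|_{H^1}$. It follows that $\|v\partial_xR_0\|\le C\ell^{-1/2}$, and therefore

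$$R:=(1-\mathcal L)^{-1}=R_0(1+\Theta),\qquad\eta:=\|\Theta\|\le C\ell^{-1/2}.$$

Choose $n=\lfloor\ell^{1/4}\rfloor$ and expand $R^n=(R_0+R_0\Theta)^n$. By Hölder's inequality for Schatten norms [14], a term with $j$ factors $\Theta$ has trace at most $\eta^j\operatorname{tr}R_0^n$ in modulus. Thus, for large $\ell$,

$$|\operatorname{tr}R^n|\ge\left[2-(1+\eta)^n\right]\operatorname{tr}R_0^n\ge\tfrac12\|R_0\|^n.$$

The nonzero eigenvalues of $R$ are $(1-\lambda)^{-1}$, so its spectral radius is at most $1+o(1)$. The trace of $R^n$ is the sum of its eigenvalues (Lidskii), and the moduli of the eigenvalues of $R$ sum to at most its trace norm (Weyl) [14]. Hence

$$|\operatorname{tr}R^n|\le CL\,(1+o(1))^{n-1}.$$

Taking $n$-th roots gives $\|R_0\|\le1+o(1)$, which is (2.17). ∎

We turn to Theorem 2. Suppose that the eigenvalue statement fails in (a) or (b). Then there is a sequence of steady states as in Lemma 4, for which either $c_0<-1$ or $c\le0$ on $[0,(1-o(1))\ell]$. By Lemma 1 and (2.6), we may assume that $c(L)\to m$, that $w(\ell X)\to W(X)$ uniformly, and that $c(\ell X)\to U(X)$ weakly. The limits satisfy

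$$W'=P(U-m),\qquad W(0)=p_0.$$

Put $\omega=W(1)$. Define $p=W$ for $X<1$ and $p=W+\mu$ for $X>1$.

**Local limits.** Translate $c$ by points $x_\ell\to\infty$ with $x_\ell/\ell\to X\ne1$. The translates converge in $C^1_{\rm loc}$ to a bounded solution of $-q''+f'(q)=p(X)$. If $L-x_\ell$ stays bounded, we extend this solution to $\mathbb R$ by reflection at the outlet.

A fixed compactly supported function of mean zero has bounded $H^{-1}$ norm. For such functions $\phi$, Lemma 4 therefore gives

$$\int\left(|\phi'|^2+f''(q)|\phi|^2\right)\ge0.\tag{2.18}$$

These functions are dense in $H^1$, since any mean can be removed by subtracting a wide, flat bump. So (2.18) holds on all of $H^1(\mathbb R)$. In the reflected case, the argument is applied on each half-line.

Suppose $q$ is not constant and $q'$ has a zero. Restrict $q'$ to a maximal interval on which it does not vanish, and extend it by zero. The resulting $H^1$ function gives equality in (2.18), so it solves $-\phi''+f''(q)\phi=0$ on $\mathbb R$. This is impossible, because it vanishes on a half-line.

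A strictly monotone $q$ joins two critical points of $f(q)-pq$ of equal height, which requires $p=0$. A constant $q$ obeys (2.18) only if $|q|\ge s$. Every local limit is therefore either a constant $g_\pm(p)$ or, if $p=0$, a kink between $-1$ and $1$.

By continuity, on each interval where $p\ne0$ the density converges locally uniformly to a single branch $g_\pm(p)$, and $\varepsilon c_X\to0$ there. The limit at the outlet has zero slope and so is constant. Hence $|m|\ge s$ and $p(\Lambda)=f'(m)$.

**Beyond the meniscus.** Suppose $m\ne\pm1$. On the interval where $p\neq0$ that contains $\Lambda$, we have $p'=P(g(p)-m)$, with $g$ the branch through $m$. The quantity $(p-f'(m))^2$ is then nondecreasing and vanishes at $\Lambda$. It follows that $p\equiv f'(m)$ and $U\equiv m$ on all of $(1,\Lambda]$.

If $m=1$, then $p'<0$ wherever $p<0$. Since $p(\Lambda)=0$, we must have $p\ge0$ throughout. In the same way, $m=-1$ implies $p\le0$. In summary,

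$$\omega+\mu=f'(m)\ \text{ if }m\ne\pm1,\qquad\omega+\mu\ge0\ \text{ if }m=1,\qquad\omega+\mu\le0\ \text{ if }m=-1.\tag{2.19}$$

**Before the meniscus.** First we show that $m>c_0$. Wherever $W<p_0$, the list of local limits gives $U\ge g_-(W)\ge c_0-C(p_0-W)$. If $m\le c_0$, Gronwall's inequality then yields $\omega\ge p_0$. But (2.19) gives $\omega\le p_s-\mu<p_0$, a contradiction.

Next we show that $U=g_-(W)$ on $(0,1)$. In case (a) this is immediate, because the local limits are nonpositive.

In case (b) we have $p_0<0$, so $c_0$ is the strict global minimiser of $f(q)-p_0q$. By the first integral, a half-line limit with $q(0)=c_0$ satisfies $|q'|\ge|q'(0)|$. Boundedness forces $q'(0)=0$ and hence $q\equiv c_0$. The LE branch is thus selected on the first interval where $W<0$. There $W'=P(g_-(W)-m)<0$, so this interval extends to $X=1$.

In both cases, separation of variables gives

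$$P=\int_\omega^{p_0}\frac{dp}{m-g_-(p)}.\tag{2.20}$$

**Exclusion of the window.** Equations (2.19) and (2.20) leave three possibilities.

1. If $m\le-s$, then $\omega\le p_s-\mu$, and so $P\ge P_2$.
2. If $m\ge1$, then $\omega\ge-\mu$, and so $P\le P_1$.
3. If $s\le m<1$, then $\omega+\mu=f'(m)<0$ and the deposit is in the LC phase. This contradicts Lemma 3.

None of these is compatible with $P_1<P<P_2$. This proves the eigenvalue statements of Theorem 2.

**Generic non-convergence.** It remains to prove the last statement of (b), for which we follow the standard argument for parabolic semiflows. Let $\Phi_t$ be the planar semiflow. By the centre-stable manifold theorem [15], each unstable steady state has a neighbourhood with the following property: all points whose forward orbits stay in it lie on one closed Lipschitz graph of positive codimension. Countably many such neighbourhoods cover the set of steady states. It therefore suffices to show that the preimage of such a graph under $\Phi_j$, $j\in\mathbb N$, has empty interior.

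If the preimage contained an open set, the range of $D\Phi_j$ at a point of that set would lie in a closed cone that is not the whole space. We show that this range is dense.

The linearisation of (2.3) has the form $u_t+B^2u=\mathcal N(t)u$, with $\mathcal N(t):H^1_D\to H^{-1}$ bounded uniformly on $[0,j]$. After time reversal, solutions of the adjoint equation therefore satisfy

$$\|\phi_t+B^2\phi\|_{-1}\le C\|B\phi\|_{-1}.$$

By the backward uniqueness theorem [16], a solution of this inequality that vanishes at the final time vanishes identically. The adjoint of $D\Phi_j$ is thus injective, and the range is dense. ∎

### 2.6 Time-Dependent Transfer

Finally, we prove Theorem 3, working in the outer variables. We may assume $s+\kappa<|c_0|$.

Suppose the theorem fails. Then there is a sequence of solutions with $|c|\ge s+\kappa$ on $|X-1|\ge\delta_\ell$ for $0<\tau<T_\ell$, where $\delta_\ell\to0$ and $T_\ell\to\infty$. After discarding one unit of time, they obey (2.5). By continuity, $c$ is negative upstream and has a fixed sign downstream.

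**Compactness.** Let $\chi(X)$ be a smooth cutoff that vanishes near $X=1$. Multiply

$$-\varepsilon^2\Delta c+f'(c)-p_0=w+h-p_0$$

by $-\nabla\cdot(\chi^2\nabla c)$ and integrate. No boundary terms arise, because $f'(c)-p_0$ and $w+h-p_0$ vanish at the inlet and $c_X$ vanishes at the outlet. On the support of $\chi$ we have $f''(c)\ge f''(s+\kappa)>0$. Young's inequality and (2.5) then give

$$\varepsilon^2\|\chi\Delta c\|_{L^2}^2+\|\chi\nabla c\|_{L^2}^2\le C_\chi\left(1+\|\nabla w\|_{L^2}^2\right).$$

Away from $X=1$ and on bounded time intervals, $\varepsilon\nabla c$ and $\varepsilon^2\Delta c$ therefore tend to zero in $L^2$. In particular, $f'(c)$ is bounded in $L^2$ there, and $c$ is bounded in $L^6$.

By (2.4) and (2.5), $c_\tau$ is bounded in $L^2_\tau H^{-1}$. The Aubin-Lions lemma gives $c\to\hat c$ in $L^4$ away from $X=1$, together with convergence of the traces at the outlet. It follows that $w\to\hat w$ in $L^1$ on bounded time intervals, with $\hat w-p_0\in L^2_{\rm loc}(0,\infty;H^1_D)$ and

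$$\hat c=G(X,\hat w).$$

Here $G=g_-(\hat w)$ for $X<1$. For $X>1$ we have $G=g_\pm(\hat w+\mu)$, with the sign of the deposit. We continue $G$ affinely beyond the range where $|g_\pm|\ge s+\kappa$, so that it is strictly increasing in $\hat w$ with a global Lipschitz constant $\Gamma$. For all $\phi\in H^1_D$, the limit satisfies

$$(\hat c_\tau,\phi)+\int\nabla\hat w\cdot\nabla\phi=P\int\hat c\,\phi_X-P\int_{X=\Lambda}\hat c\,\phi.\tag{2.21}$$

**Relaxation.** Equation (2.21) has a planar steady solution $(U,W)$ with $U=G(X,W)$. To find it, solve

$$W'=P\big(G(X,W)-m\big),\qquad W(0)=p_0.$$

The value $W(\Lambda)$ is continuous and nonincreasing in $m$, so there is an $m$ with $G(\Lambda,W(\Lambda))=m$.

We compare the two solutions by the $L^1$ method, with a weight. Put $d=\hat c-U$ and $e=\hat w-W$. These have the same sign, and $|d|\le\Gamma|e|$. Test the difference of the two equations with $\rho\operatorname{sgn}_\eta(e)$, where

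$$\rho(X)=1-\exp[-(P\Gamma+1)X],\qquad\operatorname{sgn}_\eta(e)=\max\big(-1,\min(1,e/\eta)\big).$$

By the chain rule for convex functionals of Alt and Luckhaus [17], the first term is the time derivative of

$$\int\rho\int_U^{\hat c}\operatorname{sgn}_\eta\big(G^{-1}(X,r)-W\big)\,dr.$$

This expression tends to $\int\rho|d|$ as $\eta\to0$. The advective term that contains $\operatorname{sgn}_\eta'$ is bounded by $P\Gamma\int_{0<|e|<\eta}|e_X|$, whose time integral tends to zero. The diffusive term that contains $\operatorname{sgn}_\eta'$ has a favourable sign, as do both outlet terms. We obtain

$$\frac{d}{d\tau}\int\rho|d|\le\int(\rho''+P\Gamma\rho')|e|=-\int\rho'|e|.$$

Since $\rho'$ is bounded below by a positive constant, $\int_0^\infty\|e\|_{L^1}\,d\tau$ is finite.

**Contradiction.** A diagonal choice of time shifts now gives a sequence of solutions of (2.4) on $0<\tau<1$ with $w\to W$ in $L^1$. The compactness step applies to this sequence too. It shows that, away from $X=1$, we have $c\to U$ in $L^4$ and $\varepsilon\nabla c\to0$ in $L^2$. In particular, $U$ lies on the original branches $g_\pm$ and not on their continuations.

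Uniqueness for the ordinary differential equation gives $U\equiv m$ downstream, with $|m|\geq s$ and $\omega=W(1)=f'(m)-\mu$. Upstream we have $U=g_-(W)$. As in section 2.5, this implies $m>c_0$ and (2.20). The hypotheses of Lemma 3 hold whenever the deposit is in the LC phase. The three cases listed after (2.20) therefore apply and exclude $P_1<P<P_2$. ∎

## 3. Conclusion

For a meniscus far from the bath boundary, we have derived the sequence of condensed, patterned and expanded transfer that Wilczek et al. [3] described from simulations. The thresholds (2.8) and (2.9) have different origins. At $P_1$, the supply of surfactant through the depleted LE layer can no longer keep the deposit at the coexistence density, and the meniscus cannot hold the phase boundary. At $P_2$, the LE deposit reaches its spinodal. The window between them opens only when substrate-mediated condensation exceeds $\mu_c$. For a stable bath, Theorem 2 also shows that convergence to steady states, which [9] establishes for slow transfer with its own inlet normalisation, fails generically at intermediate velocities.

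The gradient dynamics structure enters in three ways, although the driven system is not a gradient flow. It provides the uniform dissipation estimate and the force balance across the meniscus. It also provides the self-adjoint part of the linearisation, which the trace estimate of Lemma 4 shows to decide instability.

Several questions remain open. We have not proved that the dynamics in the window is time-periodic, nor determined the wavelength or orientation of the stripes. Our arguments give no explicit lower bound for $\ell$ and do not cover $v\ell\to\infty$. For $c_0\ge-1$, Theorem 2 leaves aside steady states in which the LC phase extends well into the bath. Some restriction of this kind is to be expected for a metastable bath, since [7] finds two stable LC branches that differ in the width of the upstream LE region. Finally, it would be useful to carry the analysis over to the two-field models of [3], in which the meniscus itself responds to the transfer.
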